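\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\V}{{\mathbb V}}
\renewcommand{\P}{{\mathbb P}}
\renewcommand{\AA}{{\mathcal A}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\GG}{{\mathcal G}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\PP}{{\mathcal P}}
\renewcommand{\SS}{{\mathcal S}}
\newcommand{\TT}{{\mathcal T}}
\newcommand{\YY}{{\mathcal Y}}
\newcommand{\Ber}{\operatorname{Ber}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Om}{\Omega}
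\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\si}{\sigma}
\renewcommand{\a}{\alpha}
\renewcommand{\th}{\theta}
\newcommand{\wt}{\widetilde}
\newcommand{\ov}{\overline}
\newcommand{\ot}{\otimes}
\newcommand{\sub}{\subset}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\be}{{\mathbf e}}

\numberwithin{equation}{section}

\title{On the contribution of odd spin structures to the superstring measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the chiral superstring vacuum integrand with fixed loop momenta on the moduli space of supercurves
of genus $g$. For an odd spin structure this integrand is zero when $g\le 9$. We prove that for every $g\ge 10$
it is not even a total derivative, while its sum over all odd spin structures is one.
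More precisely, for $g\ge 10$ a linear combination of the integrands of the $2^{2g}$ spin structures is a total derivative
if and only if the coefficients depend only on the parity.
\end{abstract}

\maketitle

\section{Introduction}

The genus $g$ vacuum amplitude of the type II superstring is supposed to be the integral of a supermeasure $\mu$,
which is built from the super Mumford isomorphism and the periods of supercurves (see \cite{FKP-per}, \cite{Witten}).
By the chiral splitting of D'Hoker and Phong \cite{DP-split}, for a pair of spin structures $L$, $L'$ one can write $\mu$ as an integral of
$\Phi_L(p)\wt{\Phi}_{L'}(p)$ over the {\it loop momenta} $p$, which run through a real subspace of $\C^{10g}$.
Here $\Phi_L(p)$ is a holomorphic section of the Berezinian of the moduli space of supercurves.
Integrating out the odd moduli along a projection, one gets a top degree form $e^EF_L$ on the Teichm\"uller space,
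where $E$ is the quadratic form in $p$ given by the usual period matrix and $F_L$ is polynomial in $p$.
A change of the projection adds a term $d(e^E\eta)$ with $\eta$ polynomial in $p$. We call such terms {\it total derivatives}.
Spacetime supersymmetry predicts that the sum over spin structures (the GSO projection) is a total derivative.
For the cancellation in genus $2$ we refer to \cite{DP-two} and \cite{Witten}.

Odd spin structures are usually left out of this sum, on the grounds that the ten fermions have zero modes
(see e.g., \cite[Sec.\ 3]{Witten} and the introduction to \cite{FKP-per}). However, the odd moduli lift these zero modes.
One sees this already in genus $1$, in Polishchuk's calculation \cite{P} of the superperiods: the differential coming from the section of $L$
has an odd period $\varphi$, and the same $\varphi$ obstructs the extension of the usual holomorphic differential.
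In genus $g$ there are $g$ such functions, and ten zero modes need ten of them. Thus, $\Phi_L=0$ for odd $L$ and $g\le 9$, but this argument fails for $g\ge 10$.
Recently, Donagi \cite{Donagi} constructed the supermeasure for all parities. Corr\^ea, Donagi and Noja \cite{CDN}
described its zero scheme by a Pfaffian ideal. They showed that it is zero for opposite parities, and that for two odd spin structures it has order at least $20$ in the
odd moduli and is zero in low genus. These results concern the measure before the integration over odd moduli and the summation over spin structures.

In this paper we determine what happens after these two operations. We prove that for every $g\ge 10$
and for complex numbers $c_L$,
$$\sum_L c_Le^EF_L \ \text{ is a total derivative} \quad\Longleftrightarrow\quad c_L \text{ depends only on the parity of } L$$
(see Theorem \ref{main-thm}). So starting from genus $10$, each odd spin structure gives a contribution that no choice of a projection can remove,
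on any open set. Correspondingly, the push-forward of the odd-odd supermeasure is generically nonzero (see Corollary \ref{pos-cor}).
These contributions cancel in the GSO sum, and they satisfy no other linear relation with constant coefficients.
The argument applies to both parities at once, which is why we include the even spin structures in the statement.
All of this takes place over the moduli of smooth curves. We do not study boundary terms, and so we make no claim about the value of a regularized integral of $\mu$.

The proof has two parts. In Section \ref{null-sec} we show that the critical locus of $E$, which parametrizes maps from curves to the
$8$-dimensional quadric, is a complete intersection (see Proposition \ref{dim-prop}). The leading term of $F_L$ on this locus is
an obstruction to being a total derivative. We identify it with a Pfaffian that detects the sections of $L\ot\NN$, for an orthogonal bundle $\NN$ of rank $8$.
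We then prove that it is nonzero, by a calculation with quadrics through a canonical curve of genus $10$, followed by induction on the genus
(see Proposition \ref{good-prop}).

In Section \ref{sum-sec} we prove the cancellation. For this we pass to the moduli space of supercurves with a global differential.
We show that where the differential has simple zeros this space is smooth and has a natural splitting, in which the Mumford isomorphism does not depend
on the odd coordinates (see Proposition \ref{lc-prop}). There the sum vanishes by Riemann's quartic relation.
The complete intersection property then excludes contributions from differentials with multiple zeros.
The splitting is a version of the light-cone gauge of the physics literature (see \cite{Berkovits}, \cite{ADP}, and \cite{IM} for odd spin structures).
The idea of placing the odd moduli at the zeros of a differential and then using Riemann's relation, or triality, also comes from physics (see \cite{Mandelstam}, \cite{LP}).

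\bigskip

\noindent
{\it Conventions}.
We work in the complex analytic category and assume that $g\ge 4$. We set $N=3g-3$ and $n=2g-2$.
We denote by $\TT$ the Teichm\"uller space. The curves $C$ over $\TT$ come with a symplectic basis of homology, and with the normalized basis
$\om_1,\ldots,\om_g$ of $H^0(C,K)$, which we use to identify $\C^g$ with $H^0(C,K)$.
We denote by $\tau$ the period matrix {\it divided by} $2\pi i$, so $\operatorname{Re}\tau>0$.
For each of the $2^{2g}$ spin structures $L$ we have the super Teichm\"uller space $\SS_L$, of dimension $N|n$, with the reduced space $\TT$.
We write $K_S=\Ber\Om^1_S$ for a supermanifold $S$. For a family of supercurves $\pi:X\to S$ we set $\om=\om_{X/S}$,
$B(\FF)=\Ber R\pi_*\FF$ and $\la=B(\om)$. We use the super Mumford isomorphism
$\Psi:\la^5\to K_{\SS_L}$ constructed by Voronov (see \cite{Voronov}, \cite{FKP-stable}).
For a line bundle $M$ on a usual curve we set $\DD(M)=\det R\Ga(M)^{-1}$. If $\deg M=g-1$, then $\vartheta(M)\in\DD(M)$ denotes the canonical section.

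\section{Chiral superstring forms}

\subsection{The generating function of periods}

Let $\pi:X\to S$ be a family of marked supercurves. The structure derivation $\de:\OO_X\to\om$ is surjective with kernel $\pi^{-1}\OO_S$,
so a section of $\om$ has a multivalued primitive. We denote by $a$ the vector of its $A$-periods, and by $b$ the vector of its $B$-periods divided by $2\pi i$.
As in Deligne's argument in \cite[Sec.\ 2.2]{FKP-bdry}, the periods give a morphism $(a,b):P\to\OO_S^{2g}$ in the derived category, where $P$ is the
fiber of the trace map $R\pi_*\om\to\OO_S[-1]$. At a point $(C,L)$ the complex $P$ has cohomology $H^0(K)\oplus\Pi H^0(L)$ and $\Pi H^1(L)$.
Hence, locally it has a presentation
$$P=[V\xrightarrow{\ d\ }W],$$
where $V$ and $W$ are free of ranks $g|r$ and $0|r$. We view $a$, $b$ and the components $d_1,\ldots,d_r$ of $d$ as linear functions on the total space of $V$,
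and complete $a$ to a system of linear coordinates $(a,y)$. Let $\be$ be the corresponding basis of $\la=\Ber V\ot\Ber W^{-1}$. For $u,v\in\C^g$ we set
\begin{equation}\label{Z-def}
Z(u,v)=\Bigl(\int d_1\cdots d_r\, e^{v\cdot b}\big|_{a=u}\,dy\Bigr)\be=
\Bigl(\int e^{v\cdot b+w\cdot d}\big|_{a=u}\,dy\,dw\Bigr)\be .
\end{equation}
Here $w_1,\ldots,w_r$ are odd variables. The signs of the Berezin integrals are normalized so that adding a new variable $y_{r+1}$ with $d_{r+1}=y_{r+1}$
does not change the result.

This is a well defined section of $\la$, compatible with base changes. Indeed, if we write the restriction to $a=u$ as a Cauchy integral, then
the independence of the coordinates on $V$ and $W$ is the change of variables formula.
A homotopy changes $a$ and $b$ by linear combinations of the $d_j$, which are killed by $d_1\cdots d_r$.
Finally, any two presentations become locally isomorphic after adding summands with $d_{r+1}=y_{r+1}$.
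Since $b-\tau a$ is nilpotent, $e^{-v\cdot\tau u}Z(u,v)$ is a polynomial in $u$ and $v$, for any lifting of $\tau$ to $S$.
If $H^0(L)=0$, then $Z=e^{v\cdot\Om u}\be$, where $2\pi i\,\Om$ is the superperiod matrix.

For $p=(u_1,\ldots,u_5,v_1,\ldots,v_5)\in(\C^g)^{10}$ we define the {\it chiral superstring form} on $\SS_L$ by
$$\Phi_L(p)=\Psi\Bigl(\prod_{k=1}^5Z(u_k,v_k)\Bigr).$$

Let us recall how it is related to the supermeasure. We mark with a tilde the complex conjugate objects, which live on $\SS_{L'}^c$.
Near the locus in $\SS_L\times\SS^c_{L'}$ where the underlying marked curves coincide, consider the map
$$M=(a-\wt a,\ b+\wt b,\ d,\ \wt d):V\oplus\wt V\to\OO^{2g}\oplus W\oplus\wt W$$
comparing the periods on the two sides. Its even-even block $M_{00}$ is invertible, so
$$h=\Ber(M)^{-1}=\det(M_{11}-M_{10}M_{00}^{-1}M_{01})/\det M_{00}$$
is a regular section of $\la\boxtimes\wt\la$. Up to a constant, the supermeasure is $\mu=(\Psi\boxtimes\wt\Psi)(h^5)$
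(see \cite[Sec.\ 2]{FKP-bdry}, \cite{Donagi}, \cite{CDN}).
By \eqref{Z-def}, the integral of $Z(u,v)\wt Z(u,v)$ over the real subspace $v=-\ov u$ is the Gaussian integral that computes $h$. Hence,
\begin{equation}\label{split-eq}
\mu=\operatorname{const}\cdot\int_{v_k=-\ov u_k}\Phi_L(p)\,\wt\Phi_{L'}(p)\,dp .
\end{equation}

\subsection{Odd spin structures}

The following lemma explains the role of genus $10$. It is a chiral form of the local calculations in \cite{DP-split} and \cite{CDN}, and we do not claim it as new.
For the family of genus $1$ considered in \cite{P}, the function $\varphi$ below is, up to a constant, the odd coordinate on the base.

\begin{lemma}\label{odd-lem}
Near a point where $h^0(L)=1$ one has
$$Z(u,v)=\pm(u\cdot\varphi)(v\cdot\varphi)\,e^{v\cdot\Om u}\,\be,$$
where $\Om$ is a symmetric matrix of even functions and $\varphi$ is a vector of $g$ odd functions.
In particular, $\Phi_L=0$ if $L$ is odd and $g\le 9$.
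\end{lemma}

\begin{proof}
Choose superconformal coordinates $(z,\th)$ centered at a point where the section of $L$ does not vanish, and write local primitives as $f=x(z)+\th\psi(z)$.
We can take as $V$ the module of differentials for which $\psi=\psi_{-1}z^{-1}+\psi_0+\ldots$ is allowed to have a simple pole, with $d=\psi_{-1}$ and $y=\psi_0$.
For two such differentials Riemann's bilinear relation gives
$$a\cdot b'-b\cdot a'=\operatorname{Res}(f\,\de f')=d\,y'+y\,d'.$$
This forces $b=\Om a+\varphi y$ and $d=\varphi\cdot a$, with $\Om$ symmetric, and the formula follows.
Thus, $\Phi_L$ is divisible by a product of ten linear combinations of $\varphi_1,\ldots,\varphi_g$. It remains to recall that $h^0(L)=1$ for a general odd spin curve.
\end{proof}

\subsection{Total derivatives}

Set $E=\sum_{k=1}^5v_k\cdot\tau u_k$. Given an open set $U\sub\TT$ and a projection $\rho:\SS_L|_U\to U$, we write
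$$\rho_*\Phi_L=e^EF_L, \qquad F_L\in\Om^N(U)[p].$$
Projections exist over every Stein open set, in particular, over $\TT$ itself.
Let $\nabla=d+dE\wedge$, where $d$ is the de Rham differential along $\TT$, with $p$ fixed.
We say that $F\in\Om^N(U)[p]$ (or $e^EF$) is a {\it total derivative} on $U$ if $F=\nabla\eta$ for some $\eta\in\Om^{N-1}(U)[p]$.

If $(m|\zeta)$ are coordinates in which $\rho$ is given by $m$, and $\rho'$ is given by $m+\nu$ with $\nu$ nilpotent, then
\begin{equation}\label{proj-eq}
\rho'_*\bigl(f\,[dm|d\zeta]\bigr)=\sum_{\gamma}\frac{(-\partial_m)^\gamma}{\gamma!}\Bigl(\int\nu^\gamma f\,d\zeta\Bigr)dm ,
\end{equation}
where $\gamma$ runs over multi-indices. So locally $F_L$ does not depend on $\rho$ modulo total derivatives.

\begin{theorem}\label{main-thm}
Let $g\ge 10$, let $U\sub\TT$ be a nonempty Stein open set, and choose a projection over $U$ for each spin structure $L$.
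For complex numbers $c_L$, the form $\sum_Lc_LF_L$ is a total derivative on $U$ if and only if $c_L$ depends only on the parity of $L$.
In particular, no $F_L$ with $L$ odd is a total derivative, while $\sum_{L\ \mathrm{odd}}F_L$ is.
\end{theorem}

The proof will be completed in Sec.\ \ref{end-sec}.

\begin{cor}\label{pos-cor}
Let $g\ge 10$ and let $L$ be odd. For every projection $\rho$ of $\SS_L$ over an open set $U$, the restriction of $(\rho\times\ov\rho)_*\mu$ to the diagonal
is a nonzero constant multiple of a nonnegative density, which is positive on a dense open subset of $U$.
\end{cor}

\begin{proof}
By definition, $\wt Z(u,v)$ is conjugate to $Z(\ov u,\ov v)$. For $v=-\ov u$ the latter section is $Z(-v,-u)$, which is equal to $-Z(u,v)$ by Lemma \ref{odd-lem}.
Hence, by \eqref{split-eq}, our density is a constant multiple of $\int|e^EF_L|^2dp$.
The domain of integration is a real form of $\C^{10g}$, so the integral vanishes only at the curves where the polynomial $F_L$ is zero.
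By Theorem \ref{main-thm}, these form a nowhere dense set.
\end{proof}

\subsection{An explicit family}\label{family-sec}

We will use the following standard construction (delta function gravitinos, see \cite{VV}).
Start with a family of marked spin curves $(C,L)$ over a usual manifold $T_0$, and let $X_0$ be the corresponding split supercurve.
Choose disjoint sections $q_1,\ldots,q_n$, local coordinates $z_j$ at $q_j$, and trivializations $\th_j=\sqrt{dz_j}$ of $L$. Set $D=\sum q_j$.
Over $T=T_0\times\C^{0|n}$, with odd coordinates $\xi_1,\ldots,\xi_n$, we define a supercurve $X$ as follows.
Away from $D$ it is the pull-back of $X_0$. Near $q_j$, a meromorphic function $f$ is regular on $X$ if
$(1+\xi_jG_j)f$ is regular on $X_0$, where $G_j$ is the superconformal vector field $z_j^{-1}(\partial_{\th_j}-\th_j\partial_{z_j})$.

Omitting the index $j$, for an even function $f=x(z)+\th\psi(z)$ we have
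\begin{equation}\label{glue-eq}
(1+\xi G)f=(x+\xi\psi/z)+\th(\psi+\xi x'/z).
\end{equation}
So $f$ is regular on $X$ if and only if $x$ and $\psi$ have at most simple poles, and their Laurent coefficients at $q_j$ satisfy
\begin{equation}\label{reg-eq}
x_{j,-1}+\xi_j\psi_{j,0}=0,\qquad \psi_{j,-1}+\xi_jx_{j,1}=0 .
\end{equation}
Let $\varpi$ be the bidifferential on $C$ with the double pole $dz\,dz'/(z-z')^2$ on the diagonal and with zero $A$-periods.
We evaluate differentials at $q_j$ using $z_j$, and we identify subsets of $\{1,\ldots,n\}$ with the corresponding subdivisors of $D$.

\begin{lemma}\label{Z-lem}
For the family $X\to T$ one has
\begin{equation}\label{Z-int}
Z(u,v)=e^{v\cdot\tau u}\int\exp\Bigl(\sum_j\bigl[w_j\psi_{j,-1}+u(q_j)w_j\xi_j+v(q_j)\xi_j\psi_{j,0}\bigr]
+\sum_{j\ne l}\varpi(q_j,q_l)w_j\xi_j\xi_l\psi_{l,0}\Bigr)d\psi\,dw\cdot\be,
\end{equation}
where $\psi$ runs over $\Pi H^0(L(D))$. If we use $\be$ to identify $\la$ with the pull-back of $\la|_{T_0}=\det H^0(K)\ot\DD(L)$, then
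\begin{equation}\label{Z-sum}
Z(u,v)=e^{v\cdot\tau u}\sum_{I,J}\xi_I\xi_J\,G_{I,J}(u,v)\,(\om_1\wedge\ldots\wedge\om_g)\ot\vartheta(L(I-J)).
\end{equation}
Here $I,J\sub\{1,\ldots,n\}$ are disjoint with $|I|=|J|$, and $\DD(L(I-J))$ is identified with $\DD(L)$ using the coordinates at the points $q_j$.
The polynomials $G_{I,J}$ do not depend on $L$ and have degree at most $|J|$ in $v$. Their terms of degree $|J|$ in $v$ are exactly those not involving $\varpi$.
\end{lemma}

\begin{proof}
Let $\OO^+$ be the sheaf of functions for which $x$ and $\psi$ have at most simple poles along $D$, and let $\om^+=\de\OO^+$.
Since $H^1(L(D))=0$, the complex $P$ is represented by $\pi_*\om^+\to\om^+/\om$, and the left-hand sides of \eqref{reg-eq} are coordinates on $\om^+/\om$.
A section of $\om^+$ with $A$-periods $u$ consists of
$$dx=u-\sum_jx_{j,-1}\varpi(\cdot,q_j)$$
and of an element $\psi$ of the $n$-dimensional space $H^0(L(D))$.
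The first equations in \eqref{reg-eq} eliminate the $x_{j,-1}$, by a change of coordinates with Berezinian $1$.
The $B$-periods of $\varpi(\cdot,q)$ are $2\pi i\,\om_1(q),\ldots,2\pi i\,\om_g(q)$, so we get a presentation with
$$v\cdot b=v\cdot\tau u+\sum_jv(q_j)\xi_j\psi_{j,0},\qquad
d_j=\psi_{j,-1}+\xi_ju(q_j)+\sum_{l\ne j}\varpi(q_j,q_l)\xi_j\xi_l\psi_{l,0}.$$
This proves \eqref{Z-int}.

The integrand is the product of $\exp(\sum w_j\psi_{j,-1})$ with a polynomial in the even elements $w_j\xi_j$ and $\xi_l\psi_{l,0}$, whose coefficients do not depend on $L$.
The monomial $\prod_{j\in I}w_j\xi_j\prod_{l\in J}\xi_l\psi_{l,0}$ contributes only if $I$ and $J$ are disjoint and $|I|=|J|$.
Up to a sign depending only on $I$ and $J$, its contribution is $\xi_I\xi_J$ times the determinant of the map
$$H^0(L(D))\to\C^n:\ \psi\mapsto\bigl((\psi_{j,-1})_{j\notin I},(\psi_{l,0})_{l\in J}\bigr).$$
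This map represents $R\Ga(L(I-J))$, which gives \eqref{Z-sum}. The assertion about degrees is clear from \eqref{Z-int}.
\end{proof}

\section{Null curves and the symbol of the chiral form}\label{null-sec}

\subsection{The space of null curves}

Equip $\V=\C^5\oplus\C^5$ with the symmetric form
$$\lan(u,v),(u',v')\ran=\sum_k(u_kv'_k+v_ku'_k),$$
and view $p$ as an element of $H^0(K)\ot\V$.
By Rauch's formula, $dE$ is a nonzero constant multiple of the quadratic differential $\lan p,p\ran=2\sum u_kv_k$.
Let $\Ga\sub\TT\times\C^{10g}$ be the analytic subspace given by the $N$ equations $dE=0$.
In this subsection we write $u=(u_1,\ldots,u_5)$ and $v=(v_1,\ldots,v_5)$.

\begin{prop}\label{dim-prop}
The space $\Ga$ is a complete intersection of codimension $N$. The points where $u_5$ has $n$ simple zeros are dense in $\Ga$.
The part $\Ga^0$ of $\Ga$ lying over the nonhyperelliptic curves is irreducible.
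\end{prop}

\begin{proof}
An element $t\in H^0(K^2)^*$ defines a symmetric form on $H^0(K)$, with some kernel $W_t$.
Let $\de_r$ be the dimension of the set of pairs $(C,t)$ such that this form has rank $r$. We claim that
\begin{equation}\label{rank-eq}
\de_0\le N,\qquad \de_r<N+5r\ \text{ for } r\ge1.
\end{equation}
For a fixed $C$, the tangent space at $t$ to the locus of rank $r$ annihilates the subspace $W_t^2\sub H^0(K^2)$ spanned by the products.
Set $w=\dim W_t=g-r$. Since $\dim W_t^2\ge 2w-1$, this locus has dimension at most $g+2r-2$.
The curves with an involution form a set of dimension $2g-1$, so their contribution to $\de_r$ is at most $N+2r$.
If $3r\ge g-1$, then $g+2r-2<5r$, which is also enough.

Now assume that $C$ has no involutions and that $3r\le g-2$. The linear system $W_t$ maps $C$ onto a curve of degree at least $w-1\ge(2g-1)/3$.
Hence, the degree of this map is less than $3$, so the map is birational. By Clifford's theorem, the image has degree at least $2w-2$.
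Its general hyperplane section is in linear general position, so it imposes at least $2w-3$ conditions on quadrics
(see \cite[Ch.\ III]{ACGH}). Thus, $\dim W_t^2\ge 3w-3$, and the locus of rank $r$ has dimension at most $3r$. This proves \eqref{rank-eq}.

Let $\Ga^\vee$ be the set of triples $(C,u,t)$ with $u_1,\ldots,u_5\in W_t$. The fibers of $\Ga$ and $\Ga^\vee$ over $(C,u)$ are the kernel and the dual of the cokernel of
the linear map $v\mapsto\sum u_kv_k$. So for every constructible set $\Sigma$ of pairs $(C,u)$ we have
$$\dim\Ga|_\Sigma=\dim\Ga^\vee|_\Sigma+5g-N.$$
The part of $\Ga^\vee$ where $t$ has rank $r$ has dimension $\de_r+5(g-r)$. By \eqref{rank-eq}, this is at most $N+5g$, with strict inequality for $r\ge1$.
Hence, $\dim\Ga\le 10g$, which proves the first assertion.

For $r=0$ there is no condition on $u$, and a general differential on any curve has simple zeros.
Therefore, the part of $\Ga$ where $u_5$ does not have simple zeros has dimension less than $10g$, which proves the second assertion.

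For a nonhyperelliptic curve, $r=0$ implies $t=0$, by Noether's theorem. So outside a subset of dimension less than $10g$,
the space $\Ga^0$ is a vector bundle over the connected manifold of pairs $(C,u)$ for which the above linear map is surjective. This proves the last assertion.
\end{proof}

For a polynomial $F$ in $v$ we denote by $F_m$ its homogeneous part of degree $m$.
Let us say that $F\in\Om^N(U)[p]$ is {\it exact at} $(C,u)$ if $F=\nabla\eta$, where $\eta$ is a polynomial in $v$ whose coefficients are $(N-1)$-forms along $\TT$,
holomorphic in a neighborhood of $(C,u)$ in $\TT\times\C^{5g}$.

\begin{lemma}\label{pure-lem}
(i) If $F$ has degree at most $m$ in $v$ and is exact at $(C,u)$, then $F_m$ belongs to the ideal of $\Ga$ over a neighborhood of $(C,u)$.

\noindent
(ii) Assume that $U$ is Stein, and that $F$ is exact at every $(C,u)\in U\times\C^{5g}$ such that $u_5$ has simple zeros. Then $F$ is a total derivative on $U$.
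\end{lemma}

\begin{proof}
(i) By Proposition \ref{dim-prop}, the components of $dE$ form a regular sequence in the local ring at $(C,u,0)$. They are linear in $v$.
Taking homogeneous parts, we see that the Koszul complex with the differential $dE\wedge$ over $\OO_{(C,u)}[v]$ is exact in degrees less than $N$.
Suppose that $F=\nabla\eta$, where $\eta$ has degree $r\ge m$. Then $dE\wedge\eta_r=0$, so $\eta_r=dE\wedge\zeta$ with $\zeta$ of degree $r-1$.
Replacing $\eta$ by $\eta-\nabla\zeta$ lowers the degree. Hence, we can assume that $\deg\eta<m$, and then $F_m=dE\wedge\eta_{m-1}$.

\noindent
(ii) We use induction on the degree $m$ of $F$ in $v$. By (i) and Proposition \ref{dim-prop}, the image of $F_m$ in $\Om^N\ot\OO_\Ga$ has nowhere dense support.
A complete intersection has no embedded components, so this image is zero.
Looking at the local rings at the points $p=0$ and taking homogeneous parts, we get $F_m=dE\wedge\eta$ locally on $U$, where $\eta$ is a polynomial in $p$
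of bounded degree, homogeneous of degree $m-1$ in $v$. By Cartan's theorem B, such an $\eta$ exists over $U$.
Now $F-\nabla\eta$ satisfies the same assumption and has smaller degree (for $m=0$ it is zero).
\end{proof}

\subsection{The symbol}

Let us apply the construction of Sec.\ \ref{family-sec} to a small open set $T_0\sub\TT$, with general points $q_j$, so that $R\Ga(L^{-1}(D))=0$.
The Kodaira-Spencer classes of the $\partial_{\xi_j}$ then form a basis of $H^1(L^{-1})$. Hence, $T$ is a chart of $\SS_L$, equipped with a projection to $T_0$.
For this projection, Lemma \ref{Z-lem} shows that $F_L$ has degree at most $g-1$ in $v$. Furthermore, neither $\varpi$ nor the dependence of $\Psi(\be^5)$ on $\xi$
affects the terms of degree $g-1$. Thus, $(F_L)_{g-1}$ is the product of the invertible factor $\Psi(\be^5)|_{\xi=0}$ with the Pfaffian of the skew-symmetric form
\begin{equation}\label{skew-eq}
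\sum_{k=1}^5\sum_{j=1}^n\bigl[w^k_j\psi^k_{j,-1}+u_k(q_j)w^k_j\xi_j+v_k(q_j)\xi_j\psi^k_{j,0}\bigr]
\end{equation}
in the variables $\xi_j$, $w^k_j$ and $\psi^k\in H^0(L(D))$.

We call $\si_L=(F_L)_{g-1}|_\Ga$ the {\it symbol}. By \eqref{proj-eq} and Lemma \ref{pure-lem}(i), it does not depend on the chart, so it is defined on all of $\Ga$.
If we view $p$ as an element of $H^0(K)\ot\V$, then the marking enters the above formula only through the factor $(\om_1\wedge\ldots\wedge\om_g)^5$ in $\be^5$.
Hence, {\it the mapping class group permutes the symbols $\si_L$, up to an invertible factor that is the same for all $L$}.

If $(C,p)\in\Ga$ and $p$ has no zeros on $C$, then $p$ embeds $K^{-1}$ into $\V\ot\OO_C$ as an isotropic subbundle. We denote by
$\NN_p=p^\perp/K^{-1}$ the corresponding orthogonal bundle of rank $8$.
For a reduced divisor $D$, let $\FF_D$ be the sheaf of sections $s$ of $L(D)\ot\V$ such that $\lan p,s\ran=0$ and the residue of $s$ at each $q\in D$ is proportional to $p(q)$.
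We have an exact sequence
\begin{equation}\label{F-seq}
0\to L^{-1}(D)\xrightarrow{\ p\ }\FF_D\to L\ot\NN_p\to0 .
\end{equation}

\begin{lemma}\label{symbol-lem}
If $(C,p)\in\Ga$ and $p$ has no zeros, then $\si_L(C,p)\ne0$ if and only if $H^0(L\ot\NN_p)=0$.
\end{lemma}

\begin{proof}
A vector $(\xi,w,\psi)$ lies in the kernel of \eqref{skew-eq} if and only if
$$\psi^k_{j,-1}=-\xi_ju_k(q_j),\qquad \sum_j\bigl[w^k_j\psi'_{j,-1}+\xi_jv_k(q_j)\psi'_{j,0}\bigr]=0,\qquad
\sum_k\bigl[v_k(q_j)\psi^k_{j,0}-u_k(q_j)w^k_j\bigr]=0,$$
for all $\psi'\in H^0(L(D))$. The map $\psi'\mapsto(\psi'_{j,-1},\psi'_{j,0})$ embeds $H^0(L(D))$ into $\C^{2n}$ as a maximal isotropic subspace for the residue pairing.
So the second condition means that there is a unique $\chi^k\in H^0(L(D))$ with $\chi^k_{j,-1}=-\xi_jv_k(q_j)$ and $\chi^k_{j,0}=-w^k_j$.
Then $s=(\psi,\chi)\in H^0(L(D))\ot\V$ has residue $-\xi_jp(q_j)$ at $q_j$.
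Since $\lan p,p\ran=\lan p,\partial_zp\ran=0$, the third condition says that $\lan p,s\ran$ vanishes on $D$.
But $H^0(KL(-D))=H^1(L^{-1}(D))^*=0$, so it says that $\lan p,s\ran=0$.
Thus, the kernel is $H^0(\FF_D)$, which is isomorphic to $H^0(L\ot\NN_p)$ by \eqref{F-seq}.
\end{proof}

\subsection{Nonvanishing of the symbol}

Let us call a triple $(C,L,p)$, with $\lan p,p\ran=0$ and $p$ nowhere zero, {\it good} if $H^0(L\ot\NN_p)=0$, the map $\lan p,\cdot\ran:H^0(K)\ot\V\to H^0(K^2)$ is surjective,
and $\lan p(x),p(y)\ran\ne0$ for some $x,y\in C$.

\begin{prop}\label{good-prop}
Good triples with $L$ odd exist for all $g\ge10$, and good triples with $L$ even exist for all $g\ge4$.
In these cases $\si_L$ is not identically zero on $\Ga^0$.
\end{prop}

\begin{proof}
The last assertion follows from the first. Indeed, at a good triple the map $\Ga\to\TT$ is a submersion, so we can assume that $C$ is not hyperelliptic and apply
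Lemma \ref{symbol-lem}. The mapping class group is transitive on the spin structures of a given parity.

\noindent
{\bf Step 1.} Suppose that $H^0(L)$ is spanned by a section $s_0$ with simple zeros $x_1,\ldots,x_{g-1}$. Fix local coordinates at these points.
Since $h^0(L(x_j))=2$, there is a section $t_j$ of $L(x_j)$ with residue $1$. The values $t_j(x_l)$, for $l\ne j$, do not depend on its choice, and
$t_j(x_l)=-t_l(x_j)$ by the residue theorem. We claim that for a general odd spin curve all these values are nonzero.

The odd component of the stratum of abelian differentials with $g-1$ double zeros is smooth and connected (see \cite{KZ}).
It stays connected after ordering the zeros. Indeed, take a differential of odd parity with a single zero, locally equal to $z^{2g-2}dz$, and break up this zero
by gluing in $f(z)^2dz$, where $f$ is a monic polynomial of degree $g-1$ with small roots. Moving the roots, we realize all permutations.
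The conditions that $h^0(L)=1$ and that $C$ is not hyperelliptic define a nonempty Zariski open subset of this irreducible space
(deform a hyperelliptic curve with $L$ given by $g-1$ distinct Weierstrass points).
On this subset the values $t_1(x_l)$ cannot all vanish, since otherwise $t_1/s_0$ would be a function of degree $2$.
By symmetry and irreducibility, all $t_j(x_l)$ are nonzero at a general point.

\noindent
{\bf Step 2.} Odd spin structures in genus $10$.

Let $(C,L)$ be a general odd spin curve of genus $10$, and let $D=x_1+\ldots+x_9$ be the divisor of $s_0$.
The space $I_2$ of quadrics containing the canonical curve has dimension $55-27=28$.
By Petri's theorem these quadrics generate the ideal of $C$, so by Bertini's theorem a general $Q\in I_2$ is nondegenerate.
Writing its polarization as $Q(x,y)=\lan p(x),p(y)\ran$, we get a point $(C,p)\in\Ga$ such that the components of $p$ form a basis of $H^0(K)$.
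By Noether's theorem, the triple $(C,L,p)$ is good as soon as $H^0(L\ot\NN_p)=0$.

For $Q\in I_2$, consider the skew-symmetric $9\times9$ matrix $A(Q)$ with the entries
$$A(Q)_{lj}=Q(x_l,x_j)\,t_j(x_l),\qquad l\ne j.$$
If $A(Q)=0$, then by Step 1, $Q$ vanishes on the span of the points $x_j$. This span is a hyperplane, since $h^0(K-D)=1$.
But $C$ does not lie on a reducible quadric, so $Q=0$. Thus, the map $A$ is injective.

Let $Q$ be nondegenerate. Since $s_0,t_1,\ldots,t_9$ is a basis of $H^0(L(D))$, every global section of $\FF_D$ has the form
$$s=s_0\,e+\sum_jc_jt_j\,p(x_j),\qquad e\in\V,\ c\in\C^9.$$
The function $\lan p(z),p(x_l)\ran$ vanishes to the second order at $x_l$. So evaluating $\lan p,s\ran=0$ at the points $x_l$, we get $A(Q)c=0$.
In particular, the section $p/s_0$ gives a vector $c^0=(1/s_0'(x_j))$ in the kernel of $A(Q)$, which does not depend on $Q$.
Hence, $A$ embeds $I_2$ into the space of skew-symmetric forms on $\C^9/\C c^0$. The latter space also has dimension $28$.
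It follows that for a general $Q$ the kernel of $A(Q)$ is spanned by $c^0$.
Then every $s\in H^0(\FF_D)$ is of the form $s_0e$ modulo $p/s_0$, and the equation $\lan p,e\ran=0$ forces $e=0$. Thus, $H^0(\FF_D)=H^0(L^{-1}(D))$.

It remains to check that the connecting map $H^0(L\ot\NN_p)\to H^1(L^{-1}(D))$ in \eqref{F-seq} is zero.
It factors through the kernel of $p:H^1(L^{-1})\to H^1(L)\ot\V$. By Serre duality, this kernel is the annihilator of $s_0H^0(K)=H^0(KL(-D))$,
so it maps to zero in $H^1(L^{-1}(D))$.

\noindent
{\bf Step 3.} Even spin structures in genus $4$.

Let $C$ be a general curve of genus $4$, and let $p$ be its canonical embedding into a smooth quadric surface, which we realize as a linear section of the quadric in $\P\V$.
Then $\NN_p=M\oplus M^{-1}\oplus\OO^6$, where $M$ is the difference of the two trigonal pencils.
We have $H^0(L)=0$ for all even $L$. Also, the theta functions with even characteristics have no common zero, since the functions $\th[\de](2z)$ with $\de$ even span
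the even theta functions of order $4$, which include the squares of the theta functions of order $2$.
So $H^0(LM)=H^0(LM^{-1})=0$ for some even $L$, and this triple is good.

\noindent
{\bf Step 4.} Passing from $g$ to $g+1$.

Let $(C,L,p)$ be good, with $\lan p(x),p(y)\ran\ne0$. Let $C'=C\cup R$, where $R=\P^1$ has coordinates $(X:Y)$ and is attached to $x$ and $y$ at $(1:0)$ and $(0:1)$.
Let $L'$ be a line bundle glued from $L$ and $\OO_R(1)$. This is a spin curve in the sense of Cornalba \cite{Cornalba}.
So it has a smoothing with a line bundle $\LL$ extending $L'$, which restricts on the smooth fibers to a spin structure of the same parity as $L$.
We extend $p$ to a section $p'$ of $(L')^2\ot\V$ by
$$p'|_R=X^2p_x+XY\,e+Y^2p_y .$$
Here $p_x$ and $p_y$ are the multiples of $p(x)$ and $p(y)$ prescribed by the gluing, and $e$ is orthogonal to both, with $\lan e,e\ran=-2\lan p_x,p_y\ran$.
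Then $\lan p',p'\ran=0$ and $p'$ has no zeros. The vectors $p_x,e,p_y$ span a nondegenerate subspace of $\V$, so $\NN_{p'}|_R$ is trivial.
A section of $L'\ot\NN_{p'}$ vanishes on $C$. Hence, on $R$ it is a section of $\OO(1)^8$ with two zeros. Thus, $H^0(L'\ot\NN_{p'})=0$.

The sections of $(L')^2$ and $(L')^4$ surject onto $H^0(K_C)$ and $H^0(K_C^2)$, with the kernels $\C\cdot XY$ and $XY\cdot H^0(\OO_R(2))$.
So these two spaces have dimensions $g+1$ and $3g$, as on the smooth fibers, and the direct images of $\LL^2$ and $\LL^4$ are vector bundles compatible with base change.
The same description shows that $\lan p',\cdot\ran$ is surjective.
By the implicit function theorem, $p'$ extends to a solution of $\lan p,p\ran=0$ on the nearby fibers. By semicontinuity, we get good triples of genus $g+1$.
\end{proof}

\section{Summation over spin structures}\label{sum-sec}

\subsection{Supercurves with a global differential}

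Let $\HH_L$ be the moduli space of pairs $(X,\a)$, where $X$ is in $\SS_L$ and $\a$ is a global section of $\om$ with even local primitives.
In terms of a local presentation of $P$, it is the subspace $d=0$ in the total space $Y$ of $V$. Its reduced space is $\TT\times\C^g$.
Where the $d_j$ are a part of a coordinate system on $Y$, the adjunction formula gives $K_{\HH_L}=K_{\SS_L}\ot\la^{-1}$. So there $\Psi$ induces an isomorphism
$$\Psi_\HH:\la^4\to K_{\HH_L}.$$

Let $T_0\sub\TT\times\C^g$ be a small neighborhood of a pair $(C,\a)$, where $\a$ has simple zeros.
We apply the construction of Sec.\ \ref{family-sec}, taking as $q_j$ the zeros of $\a$, with the coordinates such that $\a=z_jdz_j$.
By \eqref{reg-eq}, the differential given by $dx=\a$, $\psi=0$ is regular on $X$. Thus, we get a map $T\to\HH_L$, along which
\begin{equation}\label{per-eq}
a=\a,\qquad b=\tau\a
\end{equation}
are functions on $T_0$.

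\begin{prop}\label{lc-prop}
Near the image of $T$ the functions $d_j$ are a part of a coordinate system on $Y$, and $T\to\HH_L$ is an open embedding.
For the basis $\be$ of Lemma \ref{Z-lem} one has
$$\Psi_\HH(\be^4)=f\cdot[dt|d\xi],$$
where $t$ are coordinates on $T_0$, and $f$ is a function on $T_0$.
\end{prop}

\begin{proof}
{\bf Step 1.} The Kodaira-Spencer map.

Let $\AA\simeq\om^{-2}$ be the sheaf of relative superconformal vector fields, so that $K_{\SS_L}=B(\AA)$.
The deformations of $(X,\a)$ are governed by the complex $\CC=[\AA\to\om]$, in degrees $0$ and $1$, whose differential is the Lie derivative of $\a$.
More precisely, computing with \v Cech cochains, one identifies the linearization $T_Y\to W$ of the equations $d=0$ with the fiber of the trace map $R\pi_*\CC[1]\to\OO[-1]$,
in such a way that the subcomplex $V\to W$ corresponds to the subcomplex $\om[-1]\sub\CC$.
So the adjunction formula becomes the identity $B(\CC)=B(\AA)\ot\la^{-1}$.

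Let $f_\a$ be a local primitive of $\a$, and consider the map $\AA\to\OO_X$ applying a vector field to $f_\a$.
For $\xi=0$ its even and odd parts are, up to sign, the maps $K^{-1}\to\OO_C$ and $L^{-1}\to L$ given by $\a$.
Hence, it is injective, and its cokernel is the sum of free $\OO_T$-modules $R_j$ of rank $1|1$, supported at the points $q_j$.
The complex $[\OO_X\to\om]$ is a resolution of $\pi^{-1}\OO_T$. So from the exact sequence
\begin{equation}\label{C-seq}
0\to\CC\to[\OO_X\to\om]\to\bigoplus_jR_j\to0
\end{equation}
we get $R^2\pi_*\CC=\OO_T$, which proves the assertion about the $d_j$. We also get an exact sequence
$$0\to\OO_T\to\bigoplus_jR_j\to R^1\pi_*\CC\to H^1(C,\C)\ot\OO_T\to0.$$
The last map sends a deformation to the variation of the periods of $\a$. A deformation with constant periods comes from the element of $\bigoplus R_j$ given by the
variations of $f_\a$ in superconformal charts near the points $q_j$. By \eqref{glue-eq}, in the chart used to define $X$ we have
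$$f_\a=t_j+z^2/2+\th\xi_j,$$
where $t_j$ is the value at $q_j$ of the primitive of $\a$ on $C$.
Let us take as coordinates on $T_0$ the periods of $\a$ and the differences $t_j-t_1$. Then $\partial_{t_j}$ and $\partial_{\xi_j}$ correspond, up to sign, to the basis $(1,\th)$ of $R_j$.
Thus, $T\to\HH_L$ is an isomorphism on tangent spaces, and so is an open embedding. Furthermore, under the isomorphism
$$B(\CC)\simeq B(\OO_X)\ot B(\om)^{-1}\ot\bigotimes_j\Ber(R_j)^{-1}$$
coming from \eqref{C-seq}, the element $[dt|d\xi]$ is, up to sign, the product of the bases $(1,\th)$ with the trivialization of $B(\OO_X)\ot B(\om)^{-1}$
given by a constant basis of $H^*(C,\C)$.

\noindent
{\bf Step 2.} Constant sections.

The sheaves of meromorphic sections of $\om^m$ and of $\AA$ are pulled back from $T_0$.
By a {\it lattice} in one of them we mean an $\OO_T$-submodule $\La$ with the following two properties.
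First, $\La$ lies between the sheaves of sections on $X_0\times_{T_0}T$ with zeros and with poles along some divisor in $C$, and the two quotients are locally free over $\OO_T$.
Second, near $q_j$ it is pulled back from $T_j=T_0\times\C^{0|1}$, with the odd coordinate $\xi_j$, and elsewhere it is pulled back from $T_0$.
The sheaves $\om^m$ and $\AA$ on $X$, and the image of $\AA$ in $\OO_X$, are lattices.

The main point is that every even function on $T_j$ comes from $T_0$. So every line bundle on $T_j$ is canonically a pull-back from $T_0$, and so is every isomorphism of such bundles.
Now let us embed a lattice $\La$ into a lattice $\La^+$ pulled back from $T_0$. Then
$$B(\La)=B(\La^+)\ot\Ber(\La^+/\La)^{-1},$$
and the last factor is a product of line bundles pulled back from the $T_j$ and from $T_0$. Hence, $B(\La)$ is a pull-back from $T_0$, in a way that does not depend on $\La^+$.
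We call the sections and the isomorphisms that are pulled back from $T_0$ {\it constant}.

By construction, an inclusion of lattices induces a constant isomorphism, and so does an isomorphism between the sheaves of meromorphic sections that is defined over $T_0$.
The isomorphisms given by Serre duality are constant as well. Indeed, the annihilator of a lattice under the residue pairing is a lattice, and the duality is compatible with inclusions,
so it is enough to consider lattices pulled back from $T_0$.
The basis $\be$ is constant, since it is obtained from $\om^+$ and the coordinates \eqref{reg-eq} on $\om^+/\om$.
The trivialization of $B(\OO_X)\ot B(\om)^{-1}$ in Step 1 is constant, since the complex $[\OO^+\to\om^+]$ is pulled back from $T_0$, while the isomorphism
$\de:\OO^+/\OO_X\to\om^+/\om$ at $q_j$ is pulled back from $T_j$. Finally, the map $\AA\to\OO_X$ is defined over $T_0$ on meromorphic sections.
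We conclude that $[dt|d\xi]$ is a constant section of $B(\AA)\ot\la^{-1}$.

\noindent
{\bf Step 3.} It remains to check that $\Psi$ is constant.

Let us recall its construction. Set $\ell=\Pi\om$, and choose an even meromorphic section $\nu$ of $\ell$ which is generically invertible.
Multiplication by $\nu$ identifies $B(\ell^{m+1})\ot B(\ell^m)^{-1}$ with the product, over the points of the curve, of the relative Berezinians of $\ell^{m+1}$ and $\nu\ell^m$.
A local generator of $\ell$ identifies these local factors for different $m$. The resulting isomorphisms
$$B(\ell^{m+1})\ot B(\ell^m)^{-1}\simeq B(\ell)\ot B(\OO_X)^{-1}$$
do not depend on the choices, and $\Psi$ is obtained by combining them with Serre duality (see \cite{Voronov}, \cite{FKP-stable}).
Now we take $\nu$ to be pulled back from $X_0$, and we take the generator of $\ell$ to be pulled back from $T_j$ at $q_j$, and from $T_0$ at the other points.
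Then all the sheaves involved are lattices, and all the isomorphisms are constant.
\end{proof}

\subsection{Riemann's relation}

Fix a decomposition
\begin{equation}\label{part-eq}
\{1,\ldots,n\}=\bigsqcup_{k=1}^4(I_k\sqcup J_k),\qquad |I_k|=|J_k|,
\end{equation}
and set
$$\GG_L=\bigotimes_{k=1}^4\DD(L(I_k-J_k)),\qquad \vartheta_L=\bigotimes_{k=1}^4\vartheta(L(I_k-J_k))\in\GG_L .$$
Over $T_0$ we identify $\GG_L$ with $\DD(L)^4$ as in Lemma \ref{Z-lem}, and define an isomorphism $\kappa_L:\GG_L\to K_{T_0}$ by
$$\kappa_L(s)=\int\xi_1\cdots\xi_n\,\Psi_\HH\bigl((\om_1\wedge\ldots\wedge\om_g)^4\ot s\bigr),$$
where the integral is taken along $T\to T_0$.

\begin{prop}\label{Riemann-prop}
The sum of $\kappa_L(\vartheta_L)$ over all odd $L$ is zero. The same is true for the sum over all even $L$.
\end{prop}

\begin{proof}
Let $\PP\to\TT$ be the space of tuples $(C,q_1,\ldots,q_n)$ such that $\sum q_j$ is a canonical divisor, where the points are now allowed to collide. It is proper over $\TT$.
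Its fiber over a nonhyperelliptic curve is connected, since it is finite and flat over $|K|$, and the monodromy group of a hyperplane section is the full symmetric group
(see \cite[Ch.\ III]{ACGH}). The line bundles $\GG_L$ and their sections $\vartheta_L$ are defined on all of $\PP$.
We will compare two systems of isomorphisms between them.

\noindent
{\bf Step 1.} The isomorphisms $\kappa_{L,L'}=\kappa_{L'}^{-1}\kappa_L:\GG_L\to\GG_{L'}$ extend to isomorphisms over $\PP$, and are permuted by the mapping class group.

Let us write $\sim$ for a natural isomorphism up to a line bundle that does not depend on $L$.
Adding or removing one point at a time, and using the isomorphism $L^2\simeq K$, we get over all of $\PP$
\begin{equation}\label{G-eq}
\GG_L\sim\DD(L)^4\ot\bigotimes_jL_{q_j}^{-1},\qquad
\DD(L^{-1})\sim\DD(L(-D))\sim\DD(L)\ot\bigotimes_jL_{q_j}.
\end{equation}
The restriction of $\Psi$ to the reduced space gives $\DD(L)^5\sim\DD(L^{-1})$. Together, these give $\GG_L\sim\OO$, and hence isomorphisms $\GG_L\to\GG_{L'}$ over $\PP$,
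which do not involve the marking. (The automorphism $-1$ of $L$ acts trivially on all these lines.)

On the other hand, $\kappa_L$ depends only on the restriction of $\Psi_\HH$ to $\xi=0$. There \eqref{C-seq} is the sum of its even part, which does not depend on $L$, and its odd part,
which is given by the sequence $0\to L^{-1}\to L\to\bigoplus L_{q_j}\to0$. So by Step 1 of the proof of Proposition \ref{lc-prop}, $\kappa_L$ is the same composition of
\eqref{G-eq} with the restriction of $\Psi$, up to a factor that does not depend on $L$.

\noindent
{\bf Step 2.} Let $\YY\to\TT$ be the space of tuples
$$(M_0,M_1,\ldots,M_4)\in\Pic^{g-1}(C)\times\Pic^0(C)^4,\qquad M_0^2\simeq KM_1M_2M_3M_4 .$$
Its fiber is the quotient of $\C^{4g}$ by the group of those quadruples of periods whose sum is divisible by $2$. Here $M_k$ corresponds to $z_k\in\C^g$ for $k\ge1$,
and $M_0$ is the translate of the theta characteristic with zero characteristic by $(z_1+\ldots+z_4)/2$.
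Let $\de_L$ be the characteristic of $L$. The functions
$$s_L=\prod_{k=1}^4\th[\de_L](z_k)$$
are sections of one line bundle on $\YY$. They are linearly independent on each fiber, since they transform by different characters under the shifts of $z_1$ by periods.
Riemann's relation (see \cite[Ch.\ II, \S6]{Mumford}) states that
\begin{equation}\label{Riem-eq}
\sum_Ls_L=2^g\,\th\Bigl(\tfrac{z_1+z_2+z_3+z_4}{2}\Bigr)\th\Bigl(\tfrac{z_1+z_2-z_3-z_4}{2}\Bigr)
\th\Bigl(\tfrac{z_1-z_2+z_3-z_4}{2}\Bigr)\th\Bigl(\tfrac{z_1-z_2-z_3+z_4}{2}\Bigr).
\end{equation}
Let $\Theta\sub\Pic^{g-1}(C)$ be the theta divisor. The divisor of $s_L$ is $\sum_k\{LM_k\in\Theta\}$, and the divisor of \eqref{Riem-eq} is
$\{M_0\in\Theta\}+\sum_{k\ge2}\{M_0M_1^{-1}M_k^{-1}\in\Theta\}$. By linear independence, these divisors determine the ratios $s_L/s_{L'}$.
Hence, the ratios do not depend on the marking.

Let us map $\PP$ to $\YY$ by
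$$M_k=\OO(I_k-J_k),\qquad M_0=\OO(I_1+I_2+I_3+I_4).$$
The pair $(\DD(M),\vartheta(M))$ is canonically the pull-back of $(\OO(\Theta),1)$. So $(\GG_L,\vartheta_L)$ is identified with the pull-back of our line bundle on $\YY$ with its section $s_L$.
We obtain isomorphisms $\iota_{L,L'}:\GG_L\to\GG_{L'}$ over $\PP$, which are permuted by the mapping class group.

Since $M_0$ is effective, \eqref{Riem-eq} shows that $\sum_Ls_L$ vanishes on $\PP$.
Now replace $z_1$ by $-z_1$ in \eqref{Riem-eq}. This multiplies $s_L$ by $(-1)^{h^0(L)}$, and replaces $M_0$ by $M_0M_1^{-1}=\OO(J_1+I_2+I_3+I_4)$, which is also effective.
So $\sum_L(-1)^{h^0(L)}s_L$ vanishes on $\PP$ too. Therefore,
\begin{equation}\label{iota-eq}
\sum_L\iota_{L,L'}(\vartheta_L)=0,
\end{equation}
where $L$ runs over the spin structures of the same parity as $L'$.

\noindent
{\bf Step 3.} We claim that $\kappa_{L,L'}=\iota_{L,L'}$ whenever $L$ and $L'$ have the same parity.

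The ratio $r_{L,L'}=\kappa_{L,L'}/\iota_{L,L'}$ is an invertible holomorphic function on $\PP$. It is constant on the fibers over nonhyperelliptic curves.
Since $\PP\to\TT$ has local sections, it gives a holomorphic function on $\TT$, which is invariant under the level $2$ subgroup of the mapping class group.
For $g\ge3$ such a function is constant, since the boundary of the moduli space of curves with a level $2$ structure in its normalized Satake compactification has codimension at least $2$.
The group $\Sp(2g,{\mathbb F}_2)$ acts doubly transitively on the spin structures of each parity (see \cite[Sec.\ 7.7]{DM}).
So for a given parity, the constant $r=r_{L,L'}$ is the same for all $L\ne L'$.
The identity $r_{L,L'}r_{L',L''}=r_{L,L''}$ for three distinct spin structures gives $r=1$. Now the assertion follows from \eqref{iota-eq}.
\end{proof}

\subsection{Proof of Theorem \ref{main-thm}}\label{end-sec}

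First, let us show that the sum of $F_L$ over the spin structures of one parity is a total derivative.
By Lemma \ref{pure-lem}(ii), it is enough to check that it is exact at every point $(C,u_1,\ldots,u_5)$ such that $u_5$ has simple zeros.
On the total space $Y$ of $V$, consider
$$\Xi=d_1\cdots d_r\,e^{v_5\cdot b}\,\Psi\Bigl(\be\ot\prod_{k=1}^4Z(u_k,v_k)\Bigr)[dy].$$
This is a section of the relative Berezinian of the map $a:Y\to\C^g$, and we identify $a$ with $u_5$.
By \eqref{Z-def}, its integral over $y$ is $\Phi_L$. So $e^EF_L$ is the push-forward of $\Xi$ along a local projection of $Y$ to $\TT\times\C^g$ that preserves $a$.

By Proposition \ref{lc-prop} and \eqref{per-eq}, there is a second local projection preserving $a$, which extends the projection $T\to T_0$.
By \eqref{proj-eq}, applied with $a$ as a parameter, the two push-forwards differ by $e^E\nabla\eta$, where $\eta$ is polynomial in the $v_k$ and holomorphic near our point.
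For the second projection we can use $(\xi,d)$ as odd coordinates. The integration over $d$ restricts everything to $\HH_L$ and turns $\Psi$ into $\Psi_\HH$.
So the second push-forward is
$$\frac{e^{v_5\cdot\tau u_5}}{du_5}\int\Psi_\HH\Bigl(\prod_{k=1}^4Z(u_k,v_k)\Bigr),$$
where $du_5$ is the standard volume form on $\C^g$, and the integral is taken along $T\to T_0$.
Let us substitute \eqref{Z-sum}. Since $\Psi_\HH(\be^4)$ does not depend on $\xi$, only the terms corresponding to the decompositions \eqref{part-eq} contribute. We get
$$\frac{e^E}{du_5}\sum_{(I_k,J_k)}\pm\prod_{k=1}^4G_{I_k,J_k}(u_k,v_k)\cdot\kappa_L(\vartheta_L),$$
where the signs and the polynomials $G_{I_k,J_k}$ do not depend on $L$. By Proposition \ref{Riemann-prop}, the sum of these expressions over the spin structures of one parity is zero.
This proves the ``if'' part.

Conversely, let $\mathcal R$ be the space of vectors $(c_L)$ such that $\sum c_L\si_L$ vanishes at all points of $\Ga^0$.
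Suppose that $\sum c_LF_L$ is a total derivative on $U$. After shrinking $U$, we can replace the given projections by those used to define the symbols.
By Lemma \ref{pure-lem}(i), $\sum c_L\si_L$ vanishes on $\Ga|_U$. Since $\Ga^0$ is irreducible, we get $(c_L)\in\mathcal R$.
In particular, by the first part of the proof, $\mathcal R$ contains the $2$-dimensional space $\mathcal R_0$ of vectors depending only on the parity.

The mapping class group permutes the symbols up to a common factor. So $\mathcal R$ is a subrepresentation in the permutation representation of $\Sp(2g,{\mathbb F}_2)$ on the spin structures.
By double transitivity, the quotient of this representation by $\mathcal R_0$ is the sum of two irreducible representations, one for each parity, and they have different dimensions.
Hence, if $\mathcal R\ne\mathcal R_0$, then $\mathcal R$ contains all vectors supported on one of the parities, and so $\si_L$ vanishes on $\Ga^0$ for some $L$.
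For $g\ge10$ this contradicts Proposition \ref{good-prop}. Thus, $\mathcal R=\mathcal R_0$. \qed

\end{document}
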